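\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\Lop}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title[Solvability of the Hardy--H\'enon equation]{Solvability of the Hardy--H\'enon parabolic equation for arbitrary data in critical and supercritical weighted Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which exponents every datum in the weighted Lebesgue space $L^q_s(\R^d)$ generates a solution of $\partial_tu-\Delta u=|x|^\gamma|u|^{\alpha-1}u$, no sign being imposed on the solution. The well-posedness theory stops at $q=d(\alpha-1)/2$. We prove that for Sobolev subcritical $\alpha$ and all smaller $q$, every datum still has a global solution and a continuum of local ones. The doubly critical space $L^1$ is covered too. Conversely, we construct data with no regular solution of any sign. For $1<q<\infty$ the two results characterize solvability completely when $\alpha$ is Sobolev subcritical, and up to an interval of exponents $q$ of length at most two otherwise.
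\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setting of the problem}
This paper deals with real-valued solutions of the Hardy--H\'enon parabolic equation
\begin{equation}\label{HH}
\partial_tu-\Delta u=|x|^\gamma F(u),\quad F(u):=|u|^{\alpha-1}u,\qquad u(0)=u_0\in L^q_s(\R^d),
\end{equation}
where $d\ge1$, $\alpha>1$, $\gamma,s\in\R$, $1\le q<\infty$ and $\|f\|_{L^q_s}:=\||x|^sf\|_{L^q}$. Put
\[
s_c:=\frac{2+\gamma}{\alpha-1}-\frac dq,\quad q_0:=\frac{d(\alpha-1)}2,\quad
\alpha_F:=1+\frac{2+\gamma}d,\quad \alpha_S:=\frac{d+2}{(d-2)_+}.
\]
The scaling $u\mapsto\lambda^{\frac{2+\gamma}{\alpha-1}}u(\lambda^2t,\lambda x)$ preserves the equation and the norm of the critical space $L^q_{s_c}$. Note that $\frac\gamma{\alpha-1}\le s_c$ if and only if $q\ge q_0$.

The main theorem of Chikami, Ikeda and Taniguchi \cite{CIT} gives local well-posedness in $L^q_{s_c}$ for $\gamma>-\min\{2,d\}$ and $\alpha>\alpha_F$, provided $q>q_0$, $q\ge\alpha$ and $q$ exceeds one more explicit bound. With Tayachi \cite{CITT2} they reached $q\ge q_0$, in weighted Lorentz spaces. Herz spaces are treated in \cite{Dri}, and an optimal space of small data for $\gamma=0$ is found in \cite{DP}. Beyond the range of well-posedness there are nonnegative data without nonnegative solutions \cite{Wei,BC,LRSV,CIT}. Nonuniqueness is known for particular data \cite{HW,CITT1,GHLL}, and for all bounded data on a bounded domain when $\gamma=0$ and $q=q_0=1$ \cite{Tor}.

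These results do not decide whether solutions exist once they may change sign. For $\gamma=0$ and $\alpha<\alpha_S$, Cazenave, Dickstein, Naumkin and Weissler \cite{CDNW1,CDNW2} found sign-changing solutions for data equal to $\mu|x|^{-2/(\alpha-1)}$ near the origin, even when no nonnegative solution exists. They observed in \cite{CDNW2} that no datum was known to have no solution at all. Whether every $u_0\in L^q$ with $q<q_0$ has a mild solution is recorded as open in \cite{GHLL}. We address both questions. To our knowledge the results are new even for $\gamma=s=0$.

\subsection{Main results}
\begin{definition}[Regular solution]
A function $u\in C([0,T];L^q_s)$ with $u(0)=u_0$ is a \emph{regular solution} of \eqref{HH} if it is a classical solution in $(0,T]\times(\R^d\setminus\{0\})$ and
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}\big(|\cdot|^\gamma F(u(\tau))\big)\,d\tau,\qquad 0<t\le T,
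\end{equation}
where the integral converges absolutely a.e.
\end{definition}

Let $n$ be the largest integer in $\{1,\dots,d\}$ with $(n-2)\alpha<n+2$, and put $q_1:=n(\alpha-1)/2$. Then $q_1=q_0$ if $\alpha<\alpha_S$, while
\[
\max\Big\{\alpha-1,\frac{\alpha+3}2\Big\}\le q_1<\alpha+1\le q_0\qquad\text{if }\alpha\ge\alpha_S.
\]

\begin{thm}[Existence for arbitrary data]\label{t:ex}
Let $\gamma>-\min\{2,d\}$, and assume either
\[
1<q<q_1,\quad 0<s+\frac dq<d,\qquad\text{or}\qquad q=1\le q_0,\quad -d<s\le0 .
\]
Then the following assertions hold for every $u_0\in L^q_s(\R^d)$.
\begin{enumerate}[$(i)$]
\item \textup{(Global existence)} There is a global regular solution, and
\begin{equation}\label{univ}
|u(t,x)|\le C\,t^{-\frac1{\alpha-1}}(|x|+\sqrt t)^{-\frac\gamma{\alpha-1}},\qquad C=C(d,\alpha,\gamma).
\end{equation}
\item \textup{(Nonuniqueness)} For every $T>0$ there is a continuum of regular solutions on $[0,T]$ satisfying \eqref{univ}.
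\end{enumerate}
\end{thm}

\begin{thm}[Nonexistence of solutions of any sign]\label{t:non}
Let $\gamma,s\in\R$, $1<q<\infty$ and $q\ge\min\{q_0,\alpha+1\}$. Suppose that $\frac\gamma{\alpha-1}\le s\le s_c$ fails. Then there is a nonnegative $u_0\in L^q_s(\R^d)$ such that, for every $T>0$, no $u\in C([0,T];L^q_s)$ with $u(0)=u_0$ solves the equation classically in $(0,T]\times(\R^d\setminus\{0\})$.
\end{thm}

\begin{cor}[Characterization of solvability]\label{c:char}
Let $\gamma>-\min\{2,d\}$, $1<q<\infty$ and $0<s+\frac dq<d$. If $\alpha\ge\alpha_S$, assume $q\notin[q_1,\alpha+1)$. Then every $u_0\in L^q_s(\R^d)$ has a local regular solution if and only if
\[
q<q_1\qquad\text{or}\qquad\frac\gamma{\alpha-1}\le s\le s_c .
\]
\end{cor}

Sufficiency of the second condition is essentially known \cite{CITT2}. Our construction also yields it.

\begin{rem}[The critical space]
Let $s=s_c$ and $\alpha>\alpha_F$, as in \cite{CIT}. If $\alpha<\alpha_S$, in particular if $d\le2$, existence holds for \emph{all} $1<q<\infty$, and uniqueness fails for every datum when $q<q_0$. If $\alpha>\alpha_S$, existence for all data holds for $q<q_1$, fails for $\alpha+1\le q<q_0$, and holds again for $q\ge q_0$.
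\end{rem}

\begin{rem}[The doubly critical case]
For $\gamma=s=0$ and $\alpha=1+2/d$, every $u_0\in L^1(\R^d)$ has a solution in $C([0,\infty);L^1)$ which is bounded for $t>0$. Brezis and Cazenave \cite[Section 7.5]{BC} asked, on bounded domains, whether some $L^1$ datum has no local solution. In $\R^d$ the answer is therefore negative. The nonexistence theorem of \cite{CZ} is often quoted without a sign condition. In $\R^d$ it can only hold for nonnegative solutions, and nonnegative data do not force nonnegative solutions here (see also \cite{Tor}).
\end{rem}

\begin{rem}[What remains open]
We do not settle the range $\alpha\ge\alpha_S$, $q_1\le q<\alpha+1$. However, $q_1-(\alpha+1)\to0$ as $\alpha\uparrow\frac{k+2}{k-2}$ for $3\le k\le d$. So $\alpha+1$ cannot be replaced in Theorem \ref{t:non} by $\alpha+1-c$ with a fixed $c>0$.
\end{rem}

The existence proof uses solutions that emerge from zero data as controls. We call them \emph{seeds}. Just before a part of the solution becomes large enough to blow up, we cancel it by a lattice of seeds of the opposite sign. The seeds are modelled on the self-similar solution of Haraux and Weissler \cite{HW} in $n$ variables. For $\alpha=1+2/d$ they are a variant of the logarithmic solution of Torebek \cite{Tor}. The absorption of errors that are flat at $t=0$ follows an idea of \cite{CDNW2}. The nonexistence proof combines the energy method of \cite{Lev} with rescaling arguments in the manner of \cite{Gig,PQS}.

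Section \ref{s:est} contains the basic estimates and Section \ref{s:seed} the construction of seeds. Theorem \ref{t:ex} is proved in Section \ref{s:ex}. Theorem \ref{t:non} and Corollary \ref{c:char} are proved in Section \ref{s:non}. Three auxiliary lemmas are deferred to the Appendix.

\section{Linear and nonlinear estimates}\label{s:est}

In Sections \ref{s:est}--\ref{s:ex} we assume $\gamma>-\min\{2,d\}$. Let $G_t$ be the heat kernel, $\gamma_+:=\max\{\gamma,0\}$, $\gamma_-:=\min\{\gamma,0\}$, $c_\pm:=\frac{2+\gamma_\pm}{2(\alpha-1)}>0$, and
\[
A(t,x):=t^{-\frac1{\alpha-1}}(|x|+\sqrt t)^{-\frac\gamma{\alpha-1}},\qquad
\V(t,x):=\frac1t\Big(1+\Big(\frac{|x|}{\sqrt t}\Big)^{\gamma_-}\Big).
\]
Both functions decrease in $t$, and $|x|^\gamma A^{\alpha-1}\le C\V$. For $\Lambda\ge1$,
\begin{equation}\label{A}
\Lambda^{c_-}\le\frac{A(t,x)}{A(\Lambda t,x)}\le\Lambda^{c_+},\qquad
\frac{A(t,x)}{A(t,y)}\le\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{C}.
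\end{equation}
In particular, $e^{\tau\Delta}A(t)$ is comparable to $A(t)$ for $0\le\tau\le4t$.

We use two standard facts on power weights. If $1<q<\infty$ and $0<s+d/q<d$, the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^q_s$. In this case, and also if $q=1$ and $-d<s\le0$, the heat semigroup is uniformly bounded and strongly continuous on $L^q_s$ (cf.\ \cite{CIT}).

\subsection{Linear estimates}
The first lemma is of Khas'minskii type.

\begin{lem}\label{l:lin}
For $\mu,h>0$ there is $\kappa(\mu,h)<\infty$, tending to $0$ when either variable does, with the following property. Let $0<t-t'\le h\sigma$ and $|V|\le\mu\V(\sigma,\cdot)$. Let $w$ be a mild solution of $\partial_tw-\Delta w=Vw$ on $[t',t]$ of polynomial growth. Then
\[
\int_{t'}^te^{(t-\tau)\Delta}|Vw|(\tau)\,d\tau\le\kappa(\mu,h)\,e^{(t-t')\Delta}|w(t')| .
\]
If $V\ge0$ and $w(t')\ge0$, then $w\ge0$.
\end{lem}
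\begin{proof}
With $\theta=(t-\tau)(\tau-t')/(t-t')$ and a suitable point $\bar\xi$,
\[
G_{t-\tau}(x-\xi)G_{\tau-t'}(\xi-y)=G_{t-t'}(x-y)G_\theta(\xi-\bar\xi).
\]
Also $\int G_\theta(\xi-\bar\xi)|\xi|^{\gamma_-}d\xi\le C\theta^{\gamma_-/2}$. Hence, for $f\ge0$,
\begin{equation}\label{bridge}
\int_{t'}^te^{(t-\tau)\Delta}\big(\V(\sigma)e^{(\tau-t')\Delta}f\big)d\tau\le C(h+h^{1+\gamma_-/2})\,e^{(t-t')\Delta}f .
\end{equation}
If $\mu$ or $h$ is small, the Neumann series converges to $w$ and gives both claims. In general, subdivide the interval.
\end{proof}

\begin{lem}[Localization]\label{l:loc}
Let $\varrho$ be the distance to a nonempty closed set. Let $w\ge0$ solve $\partial_tw-\Delta w=Vw$ on $[\ep,T]$, with $0\le V\le K\V$. Let $\beta>0$ satisfy $\beta(t)\le K\beta(t')$ for $t\le t'\le2t$. If
\[
w(\ep)\le\beta(\ep)e^{-\varrho^2/8\ep}\quad\text{and}\quad w(t)\le\beta(t)(1+\varrho/\sqrt t)^K ,
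\]
then $w(t)\le C\beta(t)e^{-\varrho^2/8t}$, where $C=C(K,d,\gamma)$.
\end{lem}
\begin{proof}
Since $\frac{\varrho(x)^2}{8\tau+6h}\le\frac{\varrho(y)^2}{8\tau}+\frac{|x-y|^2}{6h}$, we have $e^{h\Delta}e^{-\varrho^2/8\tau}\le Ce^{-\varrho^2/(8\tau+6h)}$. Suppose $w(\tau)\le B\beta(\tau)e^{-\varrho^2/8\tau}$. Then Lemma \ref{l:lin} gives
\[
w(t)\le CB\beta(t)e^{-\varrho^2/(2\tau+6t)},\qquad\tau\le t\le2\tau .
\]
At $t=2\tau$ this is at most $B\beta(2\tau)e^{-\varrho^2/16\tau}$ where $\varrho\ge R_0\sqrt\tau$, with $R_0$ independent of $B$. Where $\varrho<R_0\sqrt\tau$, the same bound follows from the hypothesis if $B$ is large. Now use induction on $\tau=2^j\ep$.
\end{proof}

\subsection{Nonlinear estimates}
A mild solution of the equation on a compact time interval is called \emph{tame} if $|u|\le CA(1,\cdot)$ for some $C$. By \eqref{bridge} and the contraction principle, a datum bounded by $CA(1,\cdot)$ has a unique tame solution, which continues as long as such a bound persists. Lemma \ref{l:lin} gives comparison and Lipschitz dependence on the datum. It also shows that solutions with a common bound are locally equicontinuous after the initial time. They are classical for $x\ne0$.

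\begin{lem}[Small solutions]\label{l:small}
For $h\ge1$ and $\eta\in(0,1)$ there is $\delta_0>0$ with the following property. If $|f|,|\tilde f|\le\delta A(\sigma)$ and $\delta\le\delta_0$, then the tame solutions $u,\tilde u$ with these data exist on $[0,h\sigma]$, are bounded by $C_h\delta A(h\sigma)$, and satisfy
\begin{equation}\label{small}
\int_0^te^{(t-\tau)\Delta}\big(|\cdot|^\gamma|F(u)-F(\tilde u)|\big)d\tau\le\eta\,e^{t\Delta}|f-\tilde f| .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{A}, $2e^{t\Delta}|f|\le C_h\delta A(h\sigma)$ for $t\le h\sigma$. As long as $|u|\le2C_h\delta A(h\sigma)$, Lemma \ref{l:lin} applies with small $\mu$ and gives $|u|\le2e^{t\Delta}|f|$. So the bound persists. Then apply Lemma \ref{l:lin} to $u-\tilde u$.
\end{proof}

\section{Construction of seeds}\label{s:seed}

Let $\alpha\ge1+2/d$. Write $x=(x',x'')\in\R^n\times\R^{d-n}$, with $x''$ absent if $n=d$. For $\ell>0$ and $|z'|\ge\ell/2$, put
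\[
\Sigma_z:=\{x\,;\,x'=z',\ |x''-z''|\le\ell/4\},\qquad\varrho_z:=\operatorname{dist}(\cdot,\Sigma_z).
\]

\begin{prop}\label{p:seed}
There are $M,C_1\ge1$, depending only on $d,\alpha,\gamma$, with the following property. Given $\Lambda\ge4$ and $\eta\in(0,1)$, for every sufficiently large $R$ there is $\delta_1>0$ such that the following holds. Let $\ell,z$ be as above, $0<\ep\le\ell^2$ and $\sigma:=\ell^2/R^2$. Let $b$ be a tame solution on $[\ep,\Lambda\ell^2]$ with
\begin{equation}\label{hyp}
|b|\le(M+1)A,\qquad |b|\le\frac AR\ \text{ if }\varrho_z\le\frac{R\sqrt t}4,\qquad|b|\le\delta_1A\ \text{ if }t\ge\sigma .
\end{equation}
Then for $|m|\le\delta_1\ell^dA(\ell^2,z)$ there is a function $w$, of the sign of $m$, such that $b+w$ is a tame solution on $[\ep,\Lambda\ell^2]$ and:
\begin{enumerate}[$(i)$]
\item $|w|\le A\min\{M,\,C_1e^{-\varrho_z^2/16t}\}$;
\item $\int w(\max\{\ep,\sigma\})\,dx=m$, and $|w(t)|\le C_1|m|G_{3t}(\cdot-z)$ for $t\ge\sigma$;
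\item $|w(\Lambda\ell^2)-mG_{\Lambda\ell^2}(\cdot-z)|\le\eta|m|G_{2\Lambda\ell^2}(\cdot-z)$;
\item if $-d<s\le0$, then $\|w(t)\|_{L^1_s}\le C|z|^s\min\{|m|,\omega_{\ell,z}(t)\}$, where $\omega_{\ell,z}$ is independent of $\ep,b,m$ and tends to $0$ as $t\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry and scaling we may assume $m>0$ and $\ell=1$. We multiply $b,w,m,A$ by $|z|^{\gamma/(\alpha-1)}$ and keep the notation. Then $m\le C\delta_1$, and the equation for $w$ is
\begin{equation}\label{weq}
\partial_tw-\Delta w=a\,(F(b+w)-F(b)),\qquad a:=(|x|/|z|)^\gamma .
\end{equation}
The right side equals $Vw$, with $0\le V\le C\V$ when $|w|\le CA$. Put $A_0(t):=t^{-1/(\alpha-1)}$ and $B:=B(z,R^{-1/2})$. Below, $o(1)$ refers to $R\to\infty$ and is uniform in everything else. On $(0,\sigma]\times B$ we have $a=1+o(1)$ and $A=(1+o(1))A_0$. Let $\varrho\ge\varrho_z$ be the distance to the smaller disc $\{x'=z',\ |x''-z''|\le\sqrt\sigma\}$.

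In Steps 1--3 we assume $\ep<\sigma$ and work on $[\ep,\sigma]$. In Steps 1 and 2 we also assume $\alpha>1+2/d$. Then $q_1>1$, so Lemma \ref{l:spec} provides $W,\Lop_0,\Lop,\lambda_0,Z_0$. We set $M:=\|W\|_\infty+3$, and $M:=1$ if $\alpha=1+2/d$.

\smallskip
\emph{Step 1: an infinite tube.} Let $(\tilde a,\tilde b)$ equal $(a,b)$ on $B$ and $(1,0)$ elsewhere. We call \eqref{weq} with these coefficients the modified equation. Put $y=(x'-z')/\sqrt t$, $\tau=\log t$ and $\hat b=\tilde b/A_0$. We seek a solution $w^\infty=A_0\,(W(y)+\phi(\tau,y,x''))$ of the modified equation. This means
\begin{gather*}
\partial_\tau\phi=(\Lop+e^\tau\Delta_{x''})\phi+\mathcal N(\phi),\\
\mathcal N(\phi):=\tilde a\big(F(\hat b+W+\phi)-F(\hat b)\big)-F(W)-F'(W)\phi .
\end{gather*}
Let $\|f\|_X:=\sup e^{|y|^2/6}|f|$ and $\|f\|_Y:=\sup(1+|y|)^{-1}e^{|y|^2/6}|f|$, with suprema over all variables. By \eqref{hyp}, $\hat b$ is bounded, and $|\hat b|\le2/R$ for $|y|\le R/4$. Since $F'$ is continuous, $\|\mathcal N(0)\|_Y=o(1)$. For the same reason, the Lipschitz constant of $\mathcal N:X\to Y$ on the ball $\|\phi\|_X\le r$ tends to $0$ as $r\to0$ and $R\to\infty$.

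We claim that there is a linear map $h\mapsto\phi$ such that $\partial_\tau\phi=(\Lop+e^\tau\Delta_{x''})\phi+h$, the initial value of $\phi$ has the form $\xi_0(x'')W(y)$, and
\begin{equation}\label{rightinv}
\|\phi\|_X+\|\xi_0\|_\infty\le C\|h\|_Y ,
\end{equation}
with $C$ independent of $\ep$ and $\sigma$.

Let $Pf:=\langle f,Z_0\rangle Z_0$ be the orthogonal projection in $\mathcal H:=L^2(e^{|y|^2/4}dy)$. We have $|e^{\tau\Lop}f|\le e^{C\tau}e^{\tau\Lop_0}|f|$ and
\[
e^{\tau\Lop_0}f(y)=e^{\tau/(\alpha-1)}\big(e^{(e^\tau-1)\Delta}f\big)(e^{\tau/2}y).
\]
For $\tau\le1$ and $j=0,1$, this operator maps $(1+|y|)^je^{-|y|^2/6}$ to a function bounded by $C(1+|y|)^je^{-|y|^2/(4+2e^{-\tau})}$. By the Cauchy--Schwarz inequality, $|e^{\Lop_0}f|\le C\|f\|_{\mathcal H}\,e^{-|y|^2/(4+4/e)}$. Thus $e^{\Lop}$ maps $\mathcal H$ into $X$, and in particular $Z_0\in X$. Since $Y\subset\mathcal H$, Lemma \ref{l:spec} yields
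\begin{equation}\label{stable}
\|e^{\tau\Lop}(1-P)f\|_X\le Ce^{-\tau/2}\min\{\|f\|_X,\,(1+\tau^{-1/2})\|f\|_Y\}.
\end{equation}

The component $\xi=\langle\phi,Z_0\rangle$ must solve $\partial_t\xi=\Delta_{x''}\xi+(\lambda_0\xi+h_0)/t$, where $h_0=\langle h,Z_0\rangle$. Take $\chi\in C_c^\infty(\R^{d-n})$ equal to $1$ near $0$. Let $\chi_r$ be the Fourier multiplier $\chi(\sqrt rD_{x''})$, with $\chi_r=1$ if $n=d$. One solution is
\[
\xi(t)=\int_\ep^t\Big(\frac tr\Big)^{\lambda_0}e^{(t-r)\Delta}(1-\chi_r)h_0(r)\frac{dr}r-\int_t^\sigma\Big(\frac tr\Big)^{\lambda_0}e^{(t-r)\Delta}\chi_rh_0(r)\frac{dr}r .
\]
On $L^\infty$, the multiplier $e^{(t-r)\Delta}(1-\chi_r)$ has norm at most $Ce^{-ct/r}$ for $r\le t$. The multiplier $e^{(t-r)\Delta}\chi_r$ has norm at most $C$ for $r\ge t$. As $\lambda_0>0$, we get $|\xi|\le C\|h\|_Y$.

Let $\phi$ be the solution with initial value $\xi_0W$, where $\xi_0:=\xi(\ep)/\langle W,Z_0\rangle$. Then $P\phi=\xi Z_0$. The part $(1-P)\phi$ is bounded by Duhamel's formula and \eqref{stable}, because the heat flow in $x''$ does not increase our norms. This proves \eqref{rightinv}.

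The contraction principle now gives $w^\infty$ with $\|\phi\|_X=o(1)$ and $w^\infty(\ep)=(1+o(1))A_0(\ep)W$. In particular $w^\infty\ge0$.

\smallskip
\emph{Step 2: cutting the tube.} Let $g:=w^\infty(\ep)\one_{\{|x''-z''|\le\sqrt\sigma\}}$, and let $\tilde w$ solve the modified equation with $\tilde w(\ep)=g$. By comparison, $0\le\tilde w\le w^\infty$. Lemma \ref{l:loc} and \eqref{A} give
\[
\tilde w\le CA_0e^{-\varrho^2/8t}\le CAe^{-\varrho^2/16t}.
\]
So $\tilde w\le A$ where $\varrho\ge R_1\sqrt t$, with $R_1$ independent of $R$. The remaining region lies in $B$ for large $R$. Hence $\tilde w\le(M-1)A$ everywhere.

If $n<d$, apply Lemma \ref{l:loc} also to $w^\infty-\tilde w$ and the set $\{|x''-z''|\ge\sqrt\sigma\}$. We obtain $c>0$ such that $\tilde w(t^*)\ge cA_0(t^*)$ on $B(z,\sqrt{t^*}/2)$, where $t^*:=\max\{\ep,c\sigma\}$. If $n=d$, this holds because $\tilde w=w^\infty$.

Let $\bar w$ solve the true equation \eqref{weq} with $\bar w(\ep)=g$. Put $E(t):=\sup_{r\le t}\|(\bar w-\tilde w)(r)/A(r)\|_\infty$, with $E=0$ for $t\le\ep$. The two equations differ only outside $B$, where $\varrho\ge R^{-1/2}/2$. So, while $E\le1$, the difference $\bar w-\tilde w$ solves a linear equation with potential $O(\V)$ and source $O(\V Ae^{-1/(64Rt)})$. Lemma \ref{l:lin} and Duhamel's principle give $E(t)\le CE(t/2)+Ce^{-1/(64Rt)}$. For $t\le\sigma=R^{-2}$ it follows that
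\[
E(t)\le\sum_{j\ge0}C^{j+1}e^{-2^jR/64}=o(1).
\]
Thus $\bar w$ exists on $[\ep,\sigma]$ and $0\le\bar w\le MA$. The mass of a nonnegative solution of \eqref{weq} is nondecreasing, so $\|\bar w(\sigma)\|_{L^1}\ge\|\bar w(t^*)\|_{L^1}\ge c(R)>0$.

\smallskip
\emph{Step 3: adjusting the mass.} Let $w_\vartheta$ solve \eqref{weq} with $w_\vartheta(\ep)=\vartheta g$, $\vartheta\ge0$, where $g:=G_\ep(\cdot-z)$ if $\alpha=1+2/d$. Put $\mu(t):=\|w_\vartheta(t)\|_{L^1}$. In both cases $w_\vartheta(\ep)\le C\mu(\ep)\ep^{-d/2}e^{-\varrho^2/8\ep}$. Suppose $w_\vartheta\le MA$. Since $\mu$ is nondecreasing, Lemma \ref{l:lin} on $[\max\{\ep,t/2\},t]$ gives $w_\vartheta\le C\mu(t)t^{-d/2}$. Then Lemma \ref{l:loc} gives
\begin{equation}\label{masslin}
w_\vartheta(t)\le C\mu(t)\,t^{-d/2}e^{-\varrho^2/8t}.
\end{equation}

If $\alpha>1+2/d$, then $w_\vartheta\le\bar w$ for $\vartheta\le1$, and $m\le c(R)$ for small $\delta_1$. By continuity, $\mu(\sigma)=m$ for some $\vartheta\le1$. We take $w=w_\vartheta$. Lemma \ref{l:loc} gives $w\le CA_0e^{-\varrho^2/8t}$. This implies $(i)$ and $\mu(t)\le Ct^{n/2-1/(\alpha-1)}$, which tends to $0$.

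If $\alpha=1+2/d$, then $A_0=t^{-d/2}$. Consider those $\vartheta$ for which $w_\vartheta$ exists on $[\ep,\sigma]$ with $w_\vartheta\le A$ and $\mu(\sigma)\le m$. They form a compact interval containing $0$. On it, \eqref{masslin} improves the first bound to $w_\vartheta\le C\delta_1Ae^{-\varrho^2/16t}\le A/2$. So $\mu(\sigma)=m$ at the right endpoint, which defines $w$, and $(i)$ holds. By \eqref{masslin}, half of the mass lies in $B(z,C\sqrt t)$. Since $F(b+w)-F(b)\ge2^{1-\alpha}w^\alpha$, H\"older's inequality gives $\mu'\ge c\mu^\alpha/t$. Therefore $\mu(t)\le C(\log(\sigma/t))^{-d/2}$.

In both cases \eqref{masslin} gives $w\le C\mu(t)|z|^{-d}$ on $\{|x|\le|z|/2\}$. Thus $\|w(t)\|_{L^1_s}\le C|z|^s\mu(t)$, which proves $(iv)$ for $t\le\sigma$.

\smallskip
\emph{Step 4: later times.} Put $\sigma':=\max\{\ep,\sigma\}$. If $\ep\ge\sigma$, we take $w(\ep):=mG_\ep(\cdot-z)$. In all cases $w(\sigma')$ has mass $m$ and is at most $CmG_{3\sigma'}(\cdot-z)\le C_R\delta_1A(\sigma')$. For small $\delta_1$, Lemma \ref{l:small} continues $b+w$ up to time $\Lambda$, with
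\[
|w(t)-e^{(t-\sigma')\Delta}w(\sigma')|\le R^{-1}e^{(t-\sigma')\Delta}w(\sigma').
\]
This gives $(ii)$, and hence $(i)$ and $(iv)$ for $t\ge\sigma'$ if $\delta_1$ is small. If $\ep\ge\sigma$, it also gives $(iii)$. Otherwise, integrate the inequality
\[
|G_{\Lambda-\sigma}(x-\zeta)-G_\Lambda(x-z)|\le C(\sigma+|\zeta-z|)\,e^{C|\zeta-z|^2}G_{2\Lambda}(x-z)
\]
against $w(\sigma,\zeta)\,d\zeta$. We obtain $(iii)$ with $C/R$ in place of $\eta$.
\end{proof}

\section{Existence for arbitrary data}\label{s:ex}

We now prove Theorem \ref{t:ex}. Fix an integer $N>2c_+$. If $q>1$, fix $\nu>0$ with $1+\nu<q$ and $s+d/q<d/(1+\nu)$. The other constants are chosen in the following order: a large power $\Lambda$ of $4$; $\eta:=\Lambda^{-N/2}$; a large $R$; $\delta_1$ from Proposition \ref{p:seed}; a small $\delta$; a small $\theta$.

For $k\in\mathbb Z$, put $t_k:=\Lambda^k$, $\ell_k:=\sqrt{t_k}$ and $A_k:=A(t_k,\cdot)$. The \emph{cubes of generation $k$} are $\ell_k(j+[0,1)^d)$, $j\in\mathbb Z^d$, and their centres are called \emph{sites}. To such a site we attach the disc $\Sigma_z$ with $\ell=\ell_k$. Since $\sqrt\Lambda$ is even,
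\begin{equation}\label{sep}
\operatorname{dist}(\Sigma_z,\Sigma_{\tilde z})\ge\ell_k/2\quad\text{for distinct sites $z,\tilde z$ of generations}\ge k .
\end{equation}

Let $U_k$ be the tame solution on $[0,t_{k+1}]$ with datum $f_k:=u_0\one_{\{|u_0|\le\theta A_k\}}$. By Lemma \ref{l:small}, it exists and $|U_k|\le\frac\delta2A_{k+1}$. Moreover, \eqref{small} applies on $[0,t_{k+1}]$ to $U_k$ and $U_i$ for $i\ge k$. The sets $E_k:=\{\theta A_{k+1}<|u_0|\le\theta A_k\}$ are disjoint, and $f_k-f_{k+1}=u_0\one_{E_k}$.

\subsection{The iteration}
Fix $k_0$ and put $\ep:=t_{k_0}$. For $k\ge k_0$ we construct tame solutions $u^k$ on $[\ep,t_k]$ with
\begin{equation}\label{ind}
|u^k(t_k)|\le\delta A_k ,
\end{equation}
starting from $u^{k_0}(\ep):=U_{k_0}(\ep)$. Put $D_k:=u^k(t_k)-U_k(t_k)$, so that $|D_k|\le2\delta A_k$.

Given $u^k$, we first continue it to $[t_k,t_{k+1}]$ by Lemma \ref{l:small}. The new piece $\psi_k$ satisfies $|\psi_k|\le C_\Lambda\delta A$ and
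\begin{equation}\label{psi}
|\psi_k(t)-U_k(t)-e^{(t-t_k)\Delta}D_k|\le\eta\,e^{(t-t_k)\Delta}|D_k| .
\end{equation}
If $q>1$, a cube $Q$ of generation $k$ is called \emph{active} when $\int_Q|D_k|>\eta\delta\int_QA_k$. If $q=1$, all cubes are active. Let $\Omega_k$ be the union of the active cubes.

Translate and rescale Lemma \ref{l:mom}. For each site $z$ of generation $k$ we obtain a function $c_z$ with $|c_z|\le C_N$. It is supported in a union $Q_z^*$ of $N^d$ cubes within distance $C_N\ell_k$ of $z$, and
\begin{equation}\label{mom}
\Big|G_{t_{k+1}-t_k}(x-y)-\sum_zc_z(y)G_{t_{k+1}}(x-z)\Big|\le C_N\eta\,G_{2t_{k+1}}(x-y).
\end{equation}
Put $m_z:=-\int_{\Omega_k}c_zD_k\,dy$. Then $|m_z|\le C\delta\ell_k^dA_k(z)$.

Enumerate the sites of generation $k$. One after another, we add the seeds $w_z$ of mass $m_z$ given by Proposition \ref{p:seed} on $[\ep,t_{k+1}]$, each time taking the current solution as $b$.

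We must check \eqref{hyp}. For $t\in[t_j,t_{j+1}]$, the current solution is $\psi_j$ plus the seeds of generations $i\ge j$ added so far. Call generation $i$ \emph{young} at time $t$ if $t<t_i/R^2$. Only $C(R)$ generations $i\ge j$ are not young. By $(ii)$, their seeds and $\psi_j$ together are bounded by $C(R,\Lambda)\delta A$. For small $\delta$, this is at most $\min\{\delta_1,\frac1{2R}\}A$.

By \eqref{sep}, the discs of young generations are $R\sqrt t/2$-separated. By $(i)$, the young seeds with $\varrho_z(x)\ge R\sqrt t/4$ contribute at most $Ce^{-cR^2}A\le\frac1{2R}A$ at $x$. There is at most one other young seed, and it contributes at most $MA$. This gives the first condition in \eqref{hyp}. If $t\ge t_k/R^2$, no young seed is present, and the other two conditions follow. If $t<t_k/R^2$, the new disc is itself young. Then every point within $R\sqrt t/4$ of it has distance at least $R\sqrt t/4$ from all other young discs, which gives the second condition.

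So all seeds can be added. The series converges absolutely. By dominated convergence, its sum defines a tame solution $u^{k+1}$ with $|u^{k+1}|\le(M+1)A$. Combining \eqref{psi}, \eqref{mom} and $(iii)$, we get
\begin{equation}\label{step}
|u^{k+1}(t_{k+1})-U_k(t_{k+1})|\le C_2\,e^{3t_{k+1}\Delta}\big((\one_{\R^d\setminus\Omega_k}+\eta)|D_k|\big),
\end{equation}
where $C_2\ge1$ does not depend on $\Lambda$. On a cube of generation $k$ we have $\sup G_{3t_{k+1}}(x-\cdot)\le C\inf G_{4t_{k+1}}(x-\cdot)$. By the definition of $\Omega_k$, the right side of \eqref{step} is therefore at most
\[
C\eta\delta\,e^{4t_{k+1}\Delta}A_k\le C\Lambda^{c_+-N/2}\delta A_{k+1}\le\tfrac\delta2A_{k+1}
\]
for large $\Lambda$. This proves \eqref{ind} for $k+1$.

\subsection{Estimates in $L^q_s$}
From now on, constants may depend on all the parameters, but not on $k_0$ or $k$. We first find $\bar D_k\ge|D_k|$, independent of $k_0$, such that
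\begin{equation}\label{Dbar}
\bar D:=\sum_{k\in\mathbb Z}\bar D_k\in L^q_s,\qquad\text{and hence}\qquad\sum_{k\in\mathbb Z}\|\bar D_k\|_{L^q_s}^q<\infty .
\end{equation}
Let $\Theta:=2C_2$ if $q>1$, and $\Theta:=C_2\eta\le\frac12$ if $q=1$. By \eqref{step} and \eqref{small},
\[
|D_{k+1}|\le\Theta e^{3t_{k+1}\Delta}|D_k|+2e^{t_{k+1}\Delta}(|u_0|\one_{E_k}).
\]
We iterate this from $D_{k_0}=0$. The accumulated times lie in $[t_k,4t_k]$, so
\begin{equation}\label{iter}
|D_k|\le C\sum_{j<k}\Theta^{k-j-1}e^{4t_k\Delta}(|u_0|\one_{E_j}).
\end{equation}

If $q=1$, the right side serves as $\bar D_k$. If $q>1$, take $\Lambda$ so large that $\Theta\le\Lambda^{\nu c_-}$. By \eqref{A}, on $E_j$ we have
\[
\Theta^{k-j-1}\le(A_{j+1}/A_k)^\nu\le(|u_0|/\theta A_k)^\nu .
\]
Thus $|D_k|\le Ce^{4t_k\Delta}(A_k^{-\nu}|u_0|^{1+\nu})\le CA_k^{-\nu}H^{1+\nu}$, where $H:=\mathcal M(|u_0|^{1+\nu})^{1/(1+\nu)}$. By the choice of $\nu$, $H\in L^q_s$. We take $\bar D_k:=\min\{2\delta A_k,\,CA_k^{-\nu}H^{1+\nu}\}$. Summing two geometric series gives $\bar D\le CH$, which proves \eqref{Dbar}.

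Next we show that
\begin{equation}\label{modulus}
\|u^k(t)-u_0\|_{L^q_s}\le\varpi(t),\qquad\ep\le t\le t_k,
\end{equation}
where $\varpi$ is finite, independent of $k_0$ and $k$, and tends to $0$ as $t\to0$. For $t\in[t_j,t_{j+1}]$, write
\[
u^k(t)-u_0=(U_j(t)-u_0)+(\psi_j-U_j)(t)+\sum w_z(t).
\]
For $i\ge j$ we have $|U_j(t)-U_i(t)|\le2e^{t\Delta}|f_j-f_i|$. For fixed $i$, Lemma \ref{l:lin} shows that $U_i(t)\to f_i$ in $L^q_s$ as $t\to0$. Since $f_i\to u_0$ as $i\to-\infty$, the first term tends to $0$. By \eqref{psi}, the second term has norm at most $C\|\bar D_j\|_{L^q_s}$, which also tends to $0$.

It remains to estimate $S(t):=\sum|w_z(t)|$. For a site $z$ of generation $i$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_{Q_z^*}\bar D_i\,dx\le C\ell_i^{d(1-1/q)}|z|^{-s}\|\bar D_i\|_{L^q_s(Q_z^*)}.
\end{equation}
If $q=1$, then $(iv)$ and \eqref{holder} give
\[
\|S(t)\|_{L^1_s}\le C\sum_{i\in\mathbb Z}\sum_z\min\big\{\|\bar D_i\|_{L^1_s(Q_z^*)},\ |z|^s\omega_{\ell_i,z}(t)\big\}.
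\]
This tends to $0$ by \eqref{Dbar} and dominated convergence.

Let $q>1$. If $m_z\ne0$, then $Q_z^*$ contains an active cube, so \eqref{holder} implies
\begin{equation}\label{cost}
\ell_i^dA_i(z)^q|z|^{sq}\le C\|\bar D_i\|_{L^q_s(Q_z^*)}^q .
\end{equation}
By \eqref{sep}, $\sum e^{-\varrho_z^2/16t}\le C$, where the sum is over all sites of generations $\ge j$. Hence $(i)$ gives $S^q\le CA^q\sum_{m_z\ne0}e^{-\varrho_z^2/16t}$. Covering $\Sigma_z$ by $C(\ell_i/\sqrt t)^{d-n}$ balls of radius $\sqrt t$, we find
\[
\int A^q|x|^{sq}e^{-\varrho_z^2/16t}dx\le C(t/t_i)^{p}\,\ell_i^dA_i(z)^q|z|^{sq},\qquad p:=\frac n2-\frac q{\alpha-1}.
\]
The hypothesis $q<q_1$ says that $p>0$. Therefore
\[
\|S(t)\|_{L^q_s}^q\le C\sum_{i\ge j}\Lambda^{-p(i-j)}\|\bar D_i\|_{L^q_s}^q\to0\qquad(j\to-\infty).
\]
This proves \eqref{modulus}.

\subsection{Proof of $(i)$}
Let $k_0\to-\infty$ and $k\to\infty$. Along a subsequence, $u^k$ converges locally uniformly in $(0,\infty)\times\R^d$ to a function $u$ with $|u|\le(M+1)A$. The limit is a tame solution on each compact subinterval of $(0,\infty)$. By \eqref{modulus} and Fatou's lemma, $u(t)\in L^q_s$ and $u(t)\to u_0$ as $t\to0$. For $t$ near $t'>0$, Lemma \ref{l:lin} gives $|u(t)|\le Ce^{t'\Delta}|u(t'/2)|$. By dominated convergence, $u\in C([0,\infty);L^q_s)$.

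To obtain \eqref{mild}, it remains to prove absolute convergence near $\tau=0$. Fix $t$ and $J$ with $2t_J\le t$. On $[t_j,t_{j+1}]$ with $j<J$, we write
\begin{align*}
F(u^k)={}&F(U_J)+\sum_{j\le i<J}\big(F(U_i)-F(U_{i+1})\big)+\big(F(\psi_j)-F(U_j)\big)\\
&+\sum_z\big(F(b_z+w_z)-F(b_z)\big),
\end{align*}
where $b_z$ is the solution to which $w_z$ was added. Apply $\int e^{(t-\tau)\Delta}(|x|^\gamma|\cdot|)\,d\tau$ to each term and sum over $j$.

By \eqref{small}, the first two terms contribute at most $e^{t\Delta}|u_0|$, and the third at most $\sum_{j<J}e^{(t-t_j)\Delta}\bar D_j$. Each summand in the last term has the sign of $w_z$. So a seed of generation $i$ contributes at most $e^{(t-t')\Delta}|w_z(t')|$, where $t'=\min\{t_{i+1},t_J\}$. For $i<J$, $(ii)$ of Proposition \ref{p:seed} gives $\sum_z|w_z(t_{i+1})|\le Ce^{4t_{i+1}\Delta}\bar D_i$. The seeds with $i\ge J$ sum to at most $CA_J$ at time $t_J$. Altogether,
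\[
\int_\ep^{t_J}e^{(t-\tau)\Delta}\big(|\cdot|^\gamma|u^k|^\alpha\big)d\tau\le Ce^{4t\Delta}(|u_0|+\bar D+A_J)<\infty .
\]
By Fatou's lemma, the same bound holds for $u$ on $(0,t_J)$. We may thus let the initial time tend to $0$ in Duhamel's formula, which gives \eqref{mild}.

\subsection{Proof of $(ii)$}
Fix $k$ with $t_k\ge T$ and a site $z$ of generation $k$. Let $b$ be the continuation of $u^k$ by $\psi_k$. Instead of the seeds of generation $k$, add to $b$ a single seed at $z$, of any mass $m\in[0,\delta\ell_k^dA_k(z)]$. Conditions \eqref{hyp} hold as before. The $L^q_s$ norm of this seed tends to $0$ as $t\to0$, uniformly in $k_0$, by the estimates above.

Choose a sequence $k_0\to-\infty$ along which $b$ converges. For each $m$, pass to a further subsequence. We obtain regular solutions $u_m$ on $[0,t_{k+1}]$ satisfying \eqref{univ}. By $(ii)$ of Proposition \ref{p:seed} and dominated convergence,
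\[
\int(u_m-u_{m'})(t_k/R^2)\,dx=m-m'.
\]
Tame solutions are unique forward in time, so the $u_m$ are pairwise distinct on $[0,T]$. \qed

\section{Nonexistence of local solutions}\label{s:non}

In the next lemma, $\gamma\in\R$ is arbitrary and $B_N:=B(0,N)$.

\begin{lem}\label{l:obst}
Let $q>1$ and $q\ge\min\{q_0,\alpha+1\}$. There are $T_0>0$ and functions $\phi_N\ge0$ supported in $\overline{B_N}$ with the following property. For each $K$, all sufficiently large $N$, all $|e|=1$ and $0<\lambda\le\frac1{2N}$, the problem
\[
\partial_tv-\Delta v=aF(v)\ \text{ in }(0,T_0]\times B_N,\qquad a(y):=|e+\lambda y|^\gamma,\qquad v(0)=\phi_N,
\]
has no classical solution in $C([0,T_0];L^q(B_N))$ with $\sup_t\|v(t)\|_{L^q(B_N)}\le K\|\phi_N\|_{L^q}$.
\end{lem}

\begin{proof}
Note that $c\le a\le C$ on $B_N$.

\emph{Case 1: $q\ge\alpha+1$.} Take $\phi_N=\one_{B_N}$ and suppose that $v$ exists. By H\"older's inequality, $\int_{B_N}(v^2+|v|^{\alpha+1})\le C_KN^d$. For a cutoff function $\chi$,
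\begin{equation}\label{L2}
\frac12\frac d{dt}\int v^2\chi+\int|\nabla v|^2\chi=\int a|v|^{\alpha+1}\chi+\frac12\int v^2\Delta\chi .
\end{equation}
Hence $\int_0^{T_0}\int_{B_{N/2}}|\nabla v|^2\le C_KN^d$. Now take $\chi=\zeta(y/N)^2$ with a fixed nonzero $\zeta\in C_c^\infty(B_{1/2})$, and put
\[
\mathcal E(t):=\int\Big(\frac12|\nabla v|^2-\frac a{\alpha+1}|v|^{\alpha+1}\Big)\chi .
\]
Then
\[
\mathcal E'=-\int v_t^2\chi-\int v_t\nabla v\cdot\nabla\chi\le CN^{-2}\int_{B_{N/2}}|\nabla v|^2 .
\]

Multiplying the equation by $(v-1)\chi$ gives
\[
\frac12\frac d{dt}\int(v-1)^2\chi+\int|\nabla v|^2\chi=\int aF(v)(v-1)\chi+\frac12\int(v-1)^2\Delta\chi .
\]
The right side tends to $0$ as $t\to0$, because $v\to1$ in $L^{\alpha+1}(B_N)$. Thus $\int_0^t\int|\nabla v|^2\chi=o(t)$, and $\liminf_{t\to0}\mathcal E(t)\le-cN^d$. It follows that $\mathcal E\le-cN^d+C_KN^{d-2}$ on $(0,T_0]$.

The identity \eqref{L2} reads
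\[
\frac12\frac d{dt}\int v^2\chi=-2\mathcal E+\frac{\alpha-1}{\alpha+1}\int a|v|^{\alpha+1}\chi+\frac12\int v^2\Delta\chi .
\]
So for large $N$, the function $I:=N^{-d}\int v^2\chi$ satisfies $I'\ge cI^{(\alpha+1)/2}$ and $I(0)=\int\zeta^2$. This is impossible once $T_0$ exceeds a constant independent of $K$ and $N$.

\smallskip
\emph{Case 2: $q_0\le q<\alpha+1$.} Take $T_0=2$ and $\phi_N=\phi$, where $0\le\phi\in C_c^\infty(\R^d)$ and $\|\phi\|_{L^q}\ge1$. We choose $\phi$ so large that the bounded solution of $v_t-\Delta v=F(v)$ in $\R^d$ with datum $\phi$ blows up before time $1$.

We first show that any $v$ as in the statement is locally bounded up to $t=0$. We claim that
\begin{equation}\label{typeI}
t^{1/(\alpha-1)}|v|\to0\quad\text{locally uniformly in $B_N$ as }t\to0 .
\end{equation}
Suppose this fails along points $(t_j,y_j)$. On $[t_j/2,t_j]\times\overline B(y_j,\sqrt{t_j})$, maximize $|v|^{(\alpha-1)/2}$ times the parabolic distance to the parabolic boundary. At the maximum point, $|v|=r_j^{-2/(\alpha-1)}$ with $r_j\to0$. Moreover $|v|\le Cr_j^{-2/(\alpha-1)}$ on the backward cylinder of radius $cr_j$ at this point. By interior gradient estimates, the integral of $|v|^{q_0}$ at that time over a ball of radius $cr_j$ is bounded below. This contradicts the equi-integrability that follows from $v\in C([0,2];L^q(B_N))$.

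Let $\Gamma$ solve $\Gamma'=(\sup a)\Gamma^\alpha$ with $\Gamma(0)=\|\phi\|_\infty$. For small $t$, put $w:=(|v|-\Gamma)_+$. By Kato's inequality, $w_t-\Delta w\le C|v|^{\alpha-1}w$. With $r=\min\{q,\alpha\}$ and $\beta=\frac{r-1}{\alpha-1}>0$, \eqref{typeI} gives $|v|^\alpha\le Ct^{\beta-1}|v|^r$ locally. Hence $w(t)=O(t^\beta)$ in $L^1_{\rm loc}$. For a cutoff $\chi\ge0$ and small $t$, \eqref{typeI} also gives
\[
\frac d{dt}\int w\chi\le\frac\beta{2t}\int w\chi+C\int_{\operatorname{supp}\chi}w .
\]
Integrating with the factor $t^{-\beta/2}$, we obtain inductively $w(t)=O(t^{\beta+j})$ in $L^1_{\rm loc}$ for every $j$. The mean value inequality for subsolutions on $[t/2,t]$ then shows that $w$ is locally bounded. So $v$ is locally bounded, and hence continuous, up to $t=0$.

Now suppose that solutions $v_j$ exist for a sequence $N_j\to\infty$. We claim that they are uniformly bounded on $[0,1]\times B_{N_j-2}$. If not, let $|v_j(t_j,y_j)|\to\infty$, and maximize
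\[
\min\{\sqrt{2-t},\,1-|y-y_j|\}\,|v_j|^{(\alpha-1)/2}\quad\text{over }[0,2]\times\overline B(y_j,1).
\]
Rescale at the maximum points and pass to a subsequence. The limit is, up to a constant factor, a nontrivial bounded solution of $V_t-\Delta V=F(V)$. It is defined either on a half-space with zero initial data, which is absurd, or on $\R^{1+d}$. In the second case $\sup_t\|V(t)\|_{L^{q_0}}<\infty$, because the $L^{q_0}$ norm is scale invariant and is controlled on unit balls by the $L^q$ norm. This contradicts Lemma \ref{l:liou}.

Since $a\to1$ locally uniformly, a subsequence of $v_j$ converges to a bounded solution on $[0,1]\times\R^d$ with datum $\phi$. This contradicts the choice of $\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{t:non}}
For $j\ge1$, let $N_j$ be so large that Lemma \ref{l:obst} applies with $K=4^j$. Fix a unit vector $e$ and consider
\[
g_j(x):=(\ell^2r^\gamma)^{-\frac1{\alpha-1}}\phi_{N_j}\Big(\frac{x-re}\ell\Big),\qquad0<\ell\le\frac{\min\{r,1\}}{100^jN_j}.
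\]
Its $L^q_s$ norm is comparable to
\[
\Xi(r,\ell):=r^{s-\frac\gamma{\alpha-1}}\,\ell^{\frac dq-\frac2{\alpha-1}}\|\phi_{N_j}\|_{L^q}.
\]
In both cases of the lemma, $\Xi(1,100^{-j}/N_j)\ge1$ if $N_j$ is large. On the other hand, the infimum of $\Xi$ is $0$. Indeed, if $s>s_c$, let $r\to0$ with $\ell/r$ fixed. If $s<\frac\gamma{\alpha-1}$, let $r\to\infty$ with $\ell$ fixed. By connectedness, $\Xi(r,\ell_j)=2^{-j}$ for some admissible pair $(r,\ell_j)$.

We choose $r_j\in[r,2r]$ inductively so that the balls $B(r_je,N_j\ell_j)$ are disjoint. This is possible because the $i$-th earlier ball excludes a set of values of length at most $8\cdot100^{-i}r$. With the parameters $(r_j,\ell_j)$, we have $u_0:=\sum_jg_j\in L^q_s$.

Suppose that $u$ is a solution as in the theorem. For large $j$, the function
\[
v(t,y):=(\ell_j^2r_j^\gamma)^{\frac1{\alpha-1}}u(\ell_j^2t,\,r_je+\ell_jy)
\]
solves the problem of Lemma \ref{l:obst} on $[0,T_0]\times B_{N_j}$, with $\lambda=\ell_j/r_j$. Moreover,
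\[
\|v(t)\|_{L^q(B_{N_j})}\le C2^j\|\phi_{N_j}\|_{L^q}\sup_\tau\|u(\tau)\|_{L^q_s}\le4^j\|\phi_{N_j}\|_{L^q}.
\]
This contradicts the lemma. \qed

\subsection{Proof of Corollary \ref{c:char}}
By Theorems \ref{t:ex} and \ref{t:non}, only existence for $\frac\gamma{\alpha-1}\le s\le s_c$ remains. We run the iteration of Section \ref{s:ex} for as long as no cube is active. Neither Proposition \ref{p:seed} nor $q<q_1$ is then needed. An active cube of generation $i\le0$ with centre $z$ would satisfy \eqref{cost}. The left side of \eqref{cost} is at least $c\ell_i^{q(s-s_c)}\ge c$, while the right side tends to $0$ as $i\to-\infty$. So there is $k$, independent of $k_0$, such that no cube of generation less than $k$ is active. Letting $k_0\to-\infty$ as before, we obtain a regular solution on $[0,t_k]$. \qed

\section{Appendix}

We recall a result of \cite{HW,PTW}. If $\alpha>1+2/n$ and $(n-2)\alpha<n+2$, then the equation
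\[
\Lop_0W+W^\alpha=0\ \text{ in }\R^n,\qquad\Lop_0:=\Delta+\frac y2\cdot\nabla+\frac1{\alpha-1},
\]
has a positive radial classical solution with $W\le C(1+|y|)^Ce^{-|y|^2/4}$. The operator $\Lop:=\Lop_0+\alpha W^{\alpha-1}$ is self-adjoint with compact resolvent in $L^2(e^{|y|^2/4}dy)$; see \cite{EK}.

\begin{lem}\label{l:spec}
The largest eigenvalue $\lambda_0$ of $\Lop$ is positive and simple, with a positive normalized eigenfunction $Z_0$. All other eigenvalues are at most $-1/2$.
\end{lem}
\begin{proof}
Simplicity and the positivity of $Z_0$ are standard. We have $\lambda_0>0$ because $\Lop W=(\alpha-1)W^\alpha$.

Integrating the radial equation shows that $W'<0$ and that $W'$ has the same type of decay as $W$. Put $\beta=\frac2{\alpha-1}$ and $Z=\beta W+rW'$. Differentiating the solution $t^{-\beta/2}W(x/\sqrt t)$ in $x$ and in $t$ gives $\Lop\partial_jW=-\frac12\partial_jW$ and $\Lop Z=-Z$. Since $W'$ has one sign, $-\frac12$ is the largest eigenvalue on nonconstant spherical harmonics (on odd functions if $n=1$). By Sturm's theorem, it remains to show that $Z$ has exactly one zero.

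Regard $h=r^\beta W$ as a function of $\log r$, and put $c=\beta(n-2-\beta)$. Then $h'=r^\beta Z$ and
\[
h''+\Big(n-2-2\beta+\frac{r^2}2\Big)h'-ch+h^\alpha=0 .
\]
The energy $\frac12h'^2-\frac c2h^2+\frac{h^{\alpha+1}}{\alpha+1}$ tends to $0$ at both ends. Its derivative is $(2\beta+2-n-\frac{r^2}2)h'^2$, and $2\beta+2>n$. So it first increases and then decreases, and it is therefore positive. At a zero of $h'$ this forces $h^{\alpha-1}>c$, that is, $h''<0$. Hence $h'$ has exactly one zero.
\end{proof}

\begin{lem}\label{l:mom}
Let $\mathcal Z=(\frac12+\{0,\dots,N-1\})^d$. There are polynomials $c_z$, $z\in\mathcal Z$, such that for all $\Lambda\ge4$, $x\in\R^d$ and $y\in[0,1]^d$,
\[
\Big|G_{\Lambda-1}(x-y)-\sum_{z\in\mathcal Z}c_z(y)G_\Lambda(x-z)\Big|\le C_N\Lambda^{-N/2}G_{2\Lambda}(x-y).
\]
\end{lem}
\begin{proof}
The function $\Psi(\tau,\zeta)=G_{\Lambda-\tau}(x-\zeta)$ solves $\Psi_\tau+\Delta_\zeta\Psi=0$. So does the polynomial $\Pi$ formed by the terms $\tau^i\zeta^\beta$ with $2i+|\beta|<N$ of its Taylor series at the origin. On $[0,1]\times[0,N]^d$, Taylor's formula gives $|\Psi-\Pi|\le C_N\Lambda^{-N/2}G_{2\Lambda}(x-y)$.

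Let $p_z$ be the Lagrange interpolation polynomials of $\mathcal Z$, and put $c_z:=e^{-\Delta}p_z$, which is a finite sum. Then $\Pi(1,\cdot)=e^{-\Delta}\Pi(0,\cdot)=\sum_z\Pi(0,z)c_z$, and the claim follows.
\end{proof}

\begin{lem}\label{l:liou}
Let $q_0<\alpha+1$. A bounded solution of $V_t-\Delta V=F(V)$ on $\R^{1+d}$ with $\sup_t\int|V(t)|^{q_0}<\infty$ vanishes identically.
\end{lem}
\begin{proof}
The norms $\|V(t)\|_{L^{\alpha+1}}$ are bounded. Since $d\frac{\alpha-1}{\alpha+1}<2$, H\"older's inequality gives $R^{-2}\sup_t\int_{B_R}V^2\to0$ as $R\to\infty$. Multiply the equation by $V_t$ and by $V$, with space-time cutoffs at scale $R$. This gives
\begin{equation}\label{diss}
\int_{-R^2}^{R^2}\int_{B_R}V_t^2\le\frac C{R^2}\int_{-16R^2}^{16R^2}\|V(t)\|_{L^{\alpha+1}}^{\alpha+1}dt+o(1).
\end{equation}
In particular $V_t\in L^2(\R^{1+d})$.

So any limit of translates $V(t_j+\cdot,x_j+\cdot)$ with $|t_j|\to\infty$ is a stationary solution $U\in L^{\alpha+1}$. Testing with cutoffs gives $\int|\nabla U|^2=\int|U|^{\alpha+1}$. Pohozaev's identity $\frac{d-2}2\int|\nabla U|^2=\frac d{\alpha+1}\int|U|^{\alpha+1}$ then forces $U=0$.

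Thus $\|V(t)\|_\infty\to0$ as $|t|\to\infty$, and by interpolation $\|V(t)\|_{L^{\alpha+1}}\to0$. Now \eqref{diss} gives $V_t=0$, and therefore $V=0$.
\end{proof}

\end{document}
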